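\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\begin{document}

\begin{frontmatter}
\title{Exact fronts of nonlinear delay reaction-diffusion equations with variable coefficients: classification, existence and global attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aibinu, Thakur and Moyo gave three relations between the coefficients of
$[q(x)+c(x)g(u)]u_t=[a(x)u_x]_x+[p(x)+b(x)G(u,w)]u_x$, $w=u(x,t-\tau)$,
under which a generalized traveling-wave substitution leads to a delay ordinary differential equation. We show that, up to normalization, these relations are also necessary, whatever phase is used. When $G_w\ge0$ and the characteristic speed is increasing, we determine all bounded solutions of the reduced equation. We then prove that the resulting fronts attract all solutions whose initial values have integrable tails and lie between the end states, or exceed them slightly. The delay and the amplitude are arbitrary, and the data need not be monotone or close to a front. For constant coefficients the restriction on the initial values is removed. This gives global stability of shocks of the time-delayed Burgers equation for every delay. Examples show that the sign condition on $G_w$ cannot be dropped, and that for variable coefficients the restriction on the initial values cannot be dropped either.
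\end{abstract}
\begin{keyword}
Reaction-diffusion\sep Time delay\sep Exact solutions\sep Traveling fronts\sep Global stability.
\MSC[2020] 35C07\sep 35B35\sep 35B40\sep 35K55\sep 35R10
\end{keyword}
\end{frontmatter}

\section{Introduction}
Exact solutions of nonlinear equations serve as descriptions of transport processes and as test problems for numerical methods. For both purposes it matters whether other solutions approach them. The simplest example is the Burgers equation
\[
u_t+uu_x=\nu u_{xx}.
\]
Its traveling fronts are explicit, and by the theorem of Il'in and Oleinik \cite{IO} they govern the large-time behavior of front-like solutions (see also \cite{KM,FS}). In a medium which responds after a time $\tau>0$, the velocity depends on $w=u(x,t-\tau)$ as well. The equation then loses its conservation form, and ordered initial data need not give ordered solutions.

Many exact reductions are known for delay equations of reaction-diffusion type (RDEs); see \cite{PZ,P1,PSZ,P3}. Polyanin \cite{P2} treated convection-diffusion equations with variable coefficients, including $u_t=u_{xx}+a(x)f(u,w)u_x$. Aibinu, Thakur and Moyo \cite{ATM} considered the wider class
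\begin{equation}\label{pde}
[q(x)+c(x)g(u)]u_t=[a(x)u_x]_x+[p(x)+b(x)G(u,w)]u_x .
\end{equation}
Their main result is that, if
\begin{equation}\label{atm}
b=ah,\qquad c=-ah^2,\qquad q=(ah)'+ph+kah^2
\end{equation}
for a function $h(x)$ and a constant $k$, then $u=U(y)$, $y=t+\int h\,dx$, solves \eqref{pde} whenever $U$ solves the delay Ordinary Differential Equation (ODE)
\begin{equation}\label{atmode}
U''+[G(U,U(y-\tau))+g(U)-k]U'=0 .
\end{equation}
That result does not tell whether \eqref{atm} is necessary, whether \eqref{atmode} has a bounded nonconstant solution, or whether such a solution is stable.

The stability results which we know for delayed convection concern constant states. Liu \cite{Liu} and Smaoui and Mekkaoui \cite{SM} treat bounded intervals and small delays. Kubo and Ueda \cite{KU} prove decay on the line for a model in conservation form. Traveling waves of a Burgers equation with delay are the subject of \cite{HMM}, whose text was not available to us for a detailed comparison. When the delay occurs in a bistable source term, global stability of fronts was proved by Smith and Zhao \cite{SZ}, following Fife and McLeod \cite{FM} and Chen \cite{Chen}. We borrow from these three papers the idea of shifted barriers and the squeezing iteration. Their arguments use a comparison principle and the damping of perturbations at the end states, and \eqref{pde} has neither. We replace the damping by transport towards the front, and we use the Harnack inequality to control the delayed velocity where the barriers are not monotone.

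As in \cite{ATM}, a solution is called exact if it is expressed through elementary functions, quadratures or solutions of ODEs, possibly with delay. All given functions are smooth, and $a$ and $b$ do not vanish on the $x$-interval considered. We obtain:
\begin{itemize}
\item[(i)] all reductions $u=U(z(x,t))$ of \eqref{pde} to a delay ODE (Theorem \ref{T1});
\item[(ii)] existence and uniqueness of a front for any two end states and any delay (Theorem \ref{T2});
\item[(iii)] convergence of large solutions to these fronts, with a rate, for any delay (Theorems \ref{T3} and \ref{T4}).
\end{itemize}
Sections 2, 3 and 4 deal with these points in turn. Section 5 contains special cases and two counterexamples, and Section 6 concludes.

\section{Reductions of generalized RDEs with delay}
Put $s=\int (b/a)\,dx$. Division of \eqref{pde} by $b^2/a$ gives
\begin{equation}\label{can}
m(s,u)u_t=u_{ss}+[P(s)+G(u,w)]u_s,
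\end{equation}
where
\[
m=\frac{a\,(q+c\,g(u))}{b^2},\qquad P=\frac{ab'+pb}{b^2}.
\]
A smooth function $z(s,t)$, $t\in\mathbb R$, with $z_s\ne0$ is called a \emph{reducing phase} if there are smooth functions $D$ and $\mathcal F$ with two properties. First, $z(s,t-\tau)=D(z(s,t))$ and $D(z)\neq z$. Second, for every smooth $U$, the substitution $u=U(z)$ turns the right side minus the left side of \eqref{can} into
\[
z_s^2\,\bigl[U''+\mathcal F\bigl(z,U,U(D(z)),U'\bigr)\bigr].
\]
The reduced equation is thus allowed to be nonautonomous and to have a variable delay.

\begin{theorem}\label{T1}
Let $m\not\equiv0$ and $G_w\not\equiv0$. A reducing phase exists if and only if, for some constant $\sigma\ne0$,
\begin{equation}\label{cond}
\sigma m(s,u)-P(s)\quad\text{does not depend on }s .
\end{equation}
Up to a change of variable $z\mapsto\tilde z(z)$, the reducing phases are $y=s+\sigma t$ with such $\sigma$. The reduced equation is
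\begin{equation}\label{ode}
U''+F(U,W)U'=0,\qquad W=U(y-r),
\end{equation}
where $r=\sigma\tau$ and $F(u,w)=G(u,w)+P-\sigma m$.
\end{theorem}

\begin{proof}
Sufficiency follows by substitution. Let $z$ be a reducing phase. The values $U(z)$, $U(D(z))$ and $U'(z)$ can be prescribed independently, so
\begin{equation}\label{id}
\mathcal F(z,u,w,1)=\frac{z_{ss}+[P+G(u,w)]z_s-m(s,u)z_t}{z_s^2}
\end{equation}
for all $s,t,u,w$. Subtract two instances of \eqref{id} with the same $u$ and different values of $G$. This shows that $1/z_s$ is a smooth function of $z$. Take a primitive of that function as the new phase. Then $z=s+T(t)$.

Differentiating $D(s+T(t))=s+T(t-\tau)$ in $s$ gives $D'=1$. Hence $T(t)-T(t-\tau)$ is a nonzero constant, and $T'$ is $\tau$-periodic. Applying $\partial_t-T'\partial_s$ to \eqref{id} gives
\[
m\,T''=T'\,(m_sT'-P').
\]
At a fixed point $(s,u)$ with $m\ne0$, this is a scalar autonomous first-order ODE for $T'$. Its periodic solutions are constant. Thus $T'=\sigma\ne0$, and the same identity gives $\sigma m_s=P'$ everywhere.
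\end{proof}

\begin{remark}
With $h=b/(\sigma a)$ one has
\[
\sigma m-P=\frac{q-(ah)'-ph+c\,g(u)}{\sigma ah^2}.
\]
If $g$ is not constant, \eqref{cond} therefore means that $b=\sigma ah$, $c=k_1ah^2$ and $q=(ah)'+ph+kah^2$ for constants $k,k_1$. This is \eqref{atm} once $\sigma$ and $-k_1$ are absorbed into $G$ and $g$. If $g$ is constant, $cg$ is first absorbed into $q$.
\end{remark}

From now on \eqref{cond} is assumed, and $\sigma=0$ is allowed. The \emph{reflection} $(s,u)\mapsto(-s,-u)$ preserves the class \eqref{can}, the sign of $G_w$ and the sign of $u_s$. It reverses the sign of $\sigma$.

\section{Constructing the fronts}
By \eqref{ode}, $U'$ satisfies a linear homogeneous first-order equation. So $U'$ never vanishes unless $U$ is constant, and every bounded nonconstant solution on $\mathbb R$ has distinct limits $u_\pm=U(\pm\infty)$. We call it a \emph{front}. Since $|U''|\le C|U'|$ is integrable, $U'(\pm\infty)=0$. This forces
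\begin{equation}\label{weaklax}
F(u_-,u_-)\le0\le F(u_+,u_+).
\end{equation}
The front is \emph{nondegenerate} if both inequalities are strict. We work with increasing fronts. Decreasing fronts, with $G_w\le0$ in place of $G_w\ge0$, are covered by $s\mapsto-s$.

\begin{lemma}\label{L1}
Let $r\ge0$ and $\lambda=-F(u_-,u_-)>0$. Up to translation, \eqref{ode} has exactly one increasing solution with $U(-\infty)=u_-$. It continues to the right as long as it is bounded. When normalized by $e^{-\lambda y}(U-u_-)\to1$, it depends continuously in $C^1_{\rm loc}$ on $r$ and on parameters which enter $F$ smoothly.
\end{lemma}

\begin{proof}
For such a solution $U''/U'\to\lambda$ as $y\to-\infty$. So $U-u_-$ and $F(U,W)+\lambda$ decay exponentially, and $e^{-\lambda y}U'$ has a positive limit. After a translation this limit is $\lambda$. Write $U=u_-+f(\zeta)$, $\zeta=e^{\lambda y}$, $\rho=e^{-\lambda r}\le1$. The problem is equivalent to $f(0)=0$ and
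\begin{equation}\label{fix}
f'(\zeta)=\exp\left(-\int_0^\zeta\frac{F(u_-+f(\xi),u_-+f(\rho\xi))+\lambda}{\lambda\xi}\,d\xi\right).
\end{equation}
Since $|f(\xi)|\le\xi\sup|f'|$, the right side is a contraction of the ball $\{\sup|f'|\le2\}$ in $C[0,\zeta_0]$ for small $\zeta_0$. The contraction is locally uniform and continuous in the parameters. Continuation and continuous dependence beyond $\zeta_0$ are standard for retarded equations, and $U'$ grows at most exponentially while $U$ is bounded.
\end{proof}

We now prescribe both end states. Consider
\begin{equation}\label{fam}
U''+[H(U,U(y-r))-\theta\,n(U)]U'=0
\end{equation}
with an unknown constant $\theta$, in two cases.
\begin{itemize}
\item[(I)] \textbf{Variable coefficients.} Here $H=G+g$, $n=1$, $\theta=k$ and $r=\tau$. This is \eqref{atmode}.
\item[(II)] \textbf{Constant coefficients.} Here $m=m(u)>0$ and $P$ is constant, so \eqref{cond} holds for every $\sigma$. We take $H=P+G$, $n=m$, $\theta=\sigma$ and $r=\theta\tau$.
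\end{itemize}
Put $\Lambda(u)=H(u,u)/n(u)$.

\begin{theorem}\label{T2}
Let $G_w\ge0$, let $\Lambda$ be strictly increasing, and let $\tau>0$. In each of the cases (I) and (II), for any $u_-<u_+$ there is exactly one $\theta$ for which \eqref{fam} has a front from $u_-$ to $u_+$. This front is nondegenerate and unique up to translation. There are no other bounded nonconstant solutions on $\mathbb R$. In case (II) the speed $\theta$ lies between $0$ and the Rankine--Hugoniot speed
\[
\sigma_0=\int_{u_-}^{u_+}H(u,u)\,du\Big/\int_{u_-}^{u_+}n(u)\,du .
\]
\end{theorem}

\begin{proof}
By \eqref{weaklax}, $\Lambda(U(-\infty))\le\theta\le\Lambda(U(+\infty))$, so every front increases. For an increasing solution which starts at $u_-$, regard $\Pi=U'$ and $W$ as functions of $u=U\le u_+$. Then
\[
\Pi(u)=\int_{u_-}^u[\theta n(v)-H(v,W(v))]\,dv .
\]
Let $\Pi_0(u)=\int_{u_-}^u n(v)[\theta-\Lambda(v)]\,dv$.

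\emph{Bounds.} In case (II) we may assume $\sigma_0\ge0$, by reflection. A front with $\theta<0$ would have $W(v)\ge v$, and so $0=\Pi(u_+)\le\Pi_0(u_+)<0$. Hence only $r\ge0$ has to be considered. Then $0\le v-W(v)\le r\max_{[u_-,v]}\Pi$. With a Lipschitz constant $\ell$ of $H$ we get
\begin{equation}\label{pi}
\Pi_0(u)\le\Pi(u)\le\Pi_0(u)+\ell r\int_{u_-}^u\max_{[u_-,v]}\Pi\;dv .
\end{equation}
Gronwall's inequality gives, locally uniformly in $\theta$,
\begin{equation}\label{gron}
\max\Pi\le C\max\{\theta-\Lambda(u_-),0\}.
\end{equation}
In particular $\theta>\Lambda(u_-)$. If $U$ tends to a limit $u_\infty\le u_+$, then $\Pi_0(u_\infty)\le0$ by \eqref{pi}, and therefore
\begin{equation}\label{lax}
\theta<\Lambda(u_\infty).
\end{equation}
So every front is nondegenerate. Also $\Pi_0(u_+)\le0$ gives $\theta\le\sigma_0$.

\emph{Existence.} Let $\Theta$ be the interval of all $\theta>\Lambda(u_-)$ for which $r\ge0$, and let $U_\theta$ be given by Lemma \ref{L1}. Let $\Theta_1$ be the set where $U_\theta$ reaches $u_+$ at a finite point. Let $\Theta_2$ be the set where it tends to a limit $u_\infty<u_+$. Any other $\theta\in\Theta$ gives the required front.

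The set $\Theta_1$ is open in $\Theta$ because $U'_\theta>0$. To see that $\Theta_2$ is open, note that by \eqref{lax} the bracket in \eqref{fam} is at least some $\beta>0$ near $(u_\infty,u_\infty)$, also for nearby $\theta$. For large $y_1$, nearby profiles are close to $u_\infty$ on $[y_1-r,y_1]$ and have small slope at $y_1$. They satisfy $U'(y)\le U'(y_1)e^{-\beta(y-y_1)}$ while they stay near $u_\infty$, so they stay there for all $y\ge y_1$.

By \eqref{lax}, $\Theta_1$ contains all large $\theta$. Since $\Theta$ is connected, it remains to show that $\Theta_1\ne\Theta$. On $\Theta_1$ we have $\Pi(u_+)>0$. If $\inf\Theta=\Lambda(u_-)$, this fails for $\theta$ near $\Lambda(u_-)$, by \eqref{pi} and \eqref{gron}, because $\Pi_0(u_+)$ has a negative limit. Otherwise we are in case (II) and $0\in\Theta$. For $\theta=0$ we have $\Pi=\Pi_0$ and $\Pi_0(u_+)\le0$, so $0\notin\Theta_1$.

\emph{Uniqueness.} Suppose that $\theta_1<\theta_2$ both give fronts. Then $r_1\le r_2$. Since $\Pi_i'(u_-)=n(u_-)(\theta_i-\Lambda(u_-))$, we have $\Pi_2>\Pi_1$ just to the right of $u_-$. As long as this persists, the identities $\int_{W_i(u)}^u dv/\Pi_i=r_i$ give $W_2\le W_1$, and so $(\Pi_2-\Pi_1)'\ge(\theta_2-\theta_1)n>0$. Thus $\Pi_2-\Pi_1$ increases strictly on $(u_-,u_+)$. This contradicts $\Pi_1(u_+)=\Pi_2(u_+)=0$. For fixed $\theta$, uniqueness follows from Lemma \ref{L1}.
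\end{proof}

\begin{example}\label{Eser}
Let $F(u,w)=w-\theta$, $r>0$ and $u_-<\theta$. Put $\lambda=\theta-u_-$ and $\rho=e^{-\lambda r}<1$. Equation \eqref{fix} becomes
\[
f'(\zeta)=\exp\Bigl(-\lambda^{-1}\int_0^\zeta f(\rho\xi)\,\xi^{-1}d\xi\Bigr).
\]
The contraction works on a small complex disc, so $f$ is holomorphic there. The formula extends $f$ from any disc of radius $R$ to the disc of radius $R/\rho$. Hence $f$ is entire. Comparing coefficients in $\lambda\zeta f''=-f(\rho\zeta)f'$ gives
\begin{equation}\label{series}
\begin{gathered}
U(y)=u_-+\sum_{j\ge1}A_je^{j\lambda y},\qquad A_1=1,\\
A_j=-\frac1{\lambda j(j-1)}\sum_{i=1}^{j-1}(j-i)\rho^{i}A_iA_{j-i}\quad(j\ge2),
\end{gathered}
\end{equation}
and the series converges for every $y$. As long as $W\le\theta$ the slope $U'$ does not decrease, so $W$ eventually exceeds $\theta$. After that $U'$ decays exponentially. Thus \eqref{series} is a nondegenerate front.
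\end{example}

\section{Global attraction of the fronts}
In this section $s$ ranges over $\mathbb R$, and $m(s,u)$ lies between two positive constants when $u$ is bounded. A \emph{solution} is a bounded continuous function on $\mathbb R\times[-\tau,\infty)$ which satisfies \eqref{can} classically for $t>0$. For data and coefficients with bounded derivatives, it is obtained by solving a quasilinear parabolic Cauchy problem on successive intervals of length $\tau$ \cite[Ch.~V]{LSU}. The tails of the initial value are measured by
\[
\varphi(\zeta)=\max_\pm\,\sup_{\pm s\ge\zeta}|u(s,0)-u_\pm|,\qquad E(\zeta)=\int_\zeta^\infty\varphi\qquad(\zeta\in\mathbb R).
\]
We say that $u$ has \emph{integrable tails} if $E(0)<\infty$. No further condition is placed on the history for $t<0$.

\begin{theorem}\label{T3}
Assume \eqref{cond}, and let $\tau>0$ be arbitrary. Let $U$ be a nondegenerate increasing front of \eqref{ode}, and let $G_w\ge0$ in a neighborhood of $[u_-,u_+]^2$. There is $\delta>0$ with the following property. For every solution with integrable tails and
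\begin{equation}\label{range}
u_--\delta\le u(s,0)\le u_++\delta\qquad(s\in\mathbb R)
\end{equation}
there are $y_*\in\mathbb R$ and $C,\mu>0$ such that
\begin{equation}\label{conv}
\sup_{s}|u(s,t)-U(s+\sigma t+y_*)|\le C\bigl(e^{-\mu t}+E(\mu t)\bigr),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
In case (II), let $G_w\ge0$ and $\Lambda'>0$. Let $\tau>0$ and $u_-<u_+$ be arbitrary, and let $U$ and $\sigma$ be given by Theorem \ref{T2}. Then \eqref{conv} holds for every solution with integrable tails.
\end{theorem}

Exponentially small tails thus give exponential convergence. Tails of order $|s|^{-1-\kappa}$, $\kappa>0$, give the rate $t^{-\kappa}$.

\subsection*{The linear operator}
Put $v(y,t)=u(y-\sigma t,t)$, and write $Z^\tau(y,t)=Z(y-r,t-\tau)$ for any function $Z$. By \eqref{cond}, $Lv=0$, where
\[
L=M\partial_t-\partial_y^2-B\partial_y,\qquad M=m(y-\sigma t,v),\qquad B=F(v,v^\tau).
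\]
We regard $L$ as a linear uniformly parabolic operator with bounded coefficients. Three standard facts will be used \cite{KS,Lie}.
\begin{itemize}
\item[(MP)] If $Z$ is bounded below, $Z(\cdot,T)\ge0$, and $LZ\ge-C_0|Z|$ wherever $Z<0$ and $T<t\le T'$, then $Z\ge0$ for $T\le t\le T'$.
\item[(H1)] If $Z\ge0$ and $LZ=0$ for $t>T$, then $\sup_{R_1}Z\le C\inf_{R_2}Z$.
\item[(H2)] If $Z\ge0$ and $LZ\ge-C_0Z$ for $t>T$, and $Z\ge1$ on half of $R_1$ in measure, then $\inf_{R_2}Z\ge1/C$.
\end{itemize}
In the Harnack inequalities (H1) and (H2), $R_1$ and $R_2$ are compact rectangles in $\{t>T\}$, and $R_1$ is strictly earlier than $R_2$. The constant $C$ depends only on $C_0$, on the bounds for $M$ and $B$, and on the configuration $(R_1,R_2,T)$ up to translation.

Choose $\eta\in(0,1]$ and $\beta>0$ such that $F_w\ge0$ on $K^2$, where $K=[u_--\eta,u_++\eta]$, and
\[
\pm F(u,w)\ge2\beta\quad\text{if }|u-u_\pm|\le\eta\text{ and }|w-u_\pm|\le\eta .
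\]
By \eqref{ode},
\begin{equation}\label{decay}
0<U'(y)\le Ce^{-2\beta|y|}.
\end{equation}
Let $0<m_0\le m\le m_1$ on $\mathbb R\times K$. Put $\alpha=\beta/2$ and $\gamma=\beta/(4m_1)$.

If $v(\cdot,0)$ has values in $K$, then so has $v$ for $t\ge0$, by (MP). Hence $|B|\le B_0=\max_{K^2}|F|$ for $t\ge\tau$. Put $t_0=2\tau+1$. By (H1) there is $C_H\ge1$, independent of $v$, such that $Z^\tau\le C_HZ$ for $t\ge t_0$ whenever $Z\ge0$ and $LZ=0$ for $t>0$. Let $\delta_1=\eta/(4C_H)$, and suppose that \eqref{range} holds with $\delta\le\delta_1$. Taking $Z=\delta_1\pm(u_\pm-v)$ shows that $|v-u_\pm|\le3\delta_1$ implies $|v^\tau-u_\pm|\le\eta$. Therefore
\begin{equation}\label{drift}
\pm B\ge2\beta\quad\text{wherever }|v-u_\pm|\le3\delta_1\text{ and }t\ge t_0 .
\end{equation}

\subsection*{Weights and barriers}
A \emph{weight} is a positive function $\omega\in C^2(\mathbb R)$, integrable at $+\infty$, with
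\[
0\le-\omega'\le\alpha\omega,\qquad|\omega''|\le\alpha|\omega'| .
\]
The function $e^{-\alpha\zeta}$ is a weight, and so are sums and positive multiples of weights. Every weight satisfies
\begin{equation}\label{wt}
\omega(\zeta-R)\le e^{\alpha R}\omega(\zeta)\quad(R\ge0),\qquad\omega(\zeta)\le\alpha\int_\zeta^\infty\omega .
\end{equation}
Let $\phi\not\equiv0$ be bounded, nonincreasing and integrable at $+\infty$. Put $\mathcal S\phi=2J*\phi$, where $J(\zeta)=(\alpha/\pi)\operatorname{sech}\alpha\zeta$. The kernel $J$ is an even probability density with $|J'|\le\alpha J$, and the measure $d\phi$ has one sign. It follows that $\mathcal S\phi$ is a weight and that $\phi\le\mathcal S\phi\le2\sup\phi$. Splitting the convolution at $\zeta/2$ gives
\begin{equation}\label{tail}
\int_\zeta^\infty\mathcal S\phi\le2\int_{\zeta/2}^\infty\phi+Ce^{-\alpha\zeta/4}\qquad(\zeta\ge0).
\end{equation}
Put $\omega_*=\mathcal S\varphi$. If $c_0\inf M\ge\alpha+\sup|B|$, then $L[\omega_*(\pm y-c_0t)]\ge0$. So by (MP) every solution with integrable tails satisfies
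\begin{equation}\label{finite}
|v(y,t)-u_\pm|\le\omega_*(\pm y-c_0t)\qquad(t\ge0),
\end{equation}
whether or not \eqref{range} holds. Write $\langle y\rangle=\sqrt{1+y^2}$.

\begin{lemma}\label{L2}
For every $X\ge1$ there are constants $A=A(X)\ge\alpha\gamma$ and $C_0$ with the following property. Assume \eqref{range} with $\delta\le\delta_1$. Let $T\ge t_0$, and let $\omega$ be a weight with $\omega(\gamma T)\le\delta_1$. Fix a sign. Let $\xi,\chi\in C^1[T-\tau,\infty)$ satisfy $\xi'=\pm A\omega(\gamma t)$ and $|\chi'|\le\gamma$, and let $|\xi-\chi|\le X$ for $t\ge T$. Put
\[
Z=\pm\bigl[U(y+\xi(t))-v\bigr]+\omega\bigl(\langle y+\chi(t)\rangle+\gamma t\bigr).
\]
If $Z\ge0$ for $T-\tau\le t\le T$, then $Z\ge0$ and $LZ\ge-C_0Z$ for all $t>T$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat the upper sign. We show that $LZ\ge-C_0|Z|$ wherever $t>T$ and $Z^\tau\ge0$. The lemma then follows from (MP) on successive intervals of length $\tau$.

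Write $z=y+\xi(t)$, $U=U(z)$ and $W=U(z-r)$, and let $\psi$ be the last term of $Z$. Since $\xi$ increases and $Z^\tau\ge0$, we have $v^\tau\le W+\psi^\tau$. Also $|v-U|\le\psi+|Z|$. Let $\ell$ be a Lipschitz constant of $F$ on $K^2$. As $F_w\ge0$,
\[
B-F(U,W)\le\ell\,(|Z|+\psi+\psi^\tau)\le\ell|Z|+C_1\omega(\gamma t),
\]
where $C_1=\ell(1+e^{\alpha\gamma\tau})$. By \eqref{ode}, $LU=U'[M\xi'+F(U,W)-B]$. Hence
\begin{equation}\label{LZ}
LZ\ge(m_0A-C_1)\,\omega(\gamma t)\,U'(z)-\ell U'(z)|Z|+L\psi .
\end{equation}
Put $\varpi=(y+\chi)/\langle y+\chi\rangle$. Since $\langle\cdot\rangle$ is convex and $\omega$ is a weight,
\begin{equation}\label{Lpsi}
L\psi\ge|\omega'|\,(B\varpi-2m_1\gamma-\alpha)=|\omega'|\,(B\varpi-\beta)\ge-C_2\,\omega(\gamma t),
\end{equation}
where $C_2=\alpha(B_0+\beta)$. Choose $N\ge X+1$ such that $|U(z)-u_\pm|\le\delta_1$ for $\pm z\ge N$. Choose $A\ge\alpha\gamma$ with $(m_0A-C_1)\min_{[-N,N]}U'\ge C_2$. There are three cases.
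\begin{itemize}
\item If $|z|\le N$, the first term of \eqref{LZ} absorbs $L\psi$.
\item If $|Z|>\delta_1$, then $L\psi\ge-C_2\delta_1\ge-C_2|Z|$.
\item If $\pm z\ge N$ and $|Z|\le\delta_1$, then $|v-u_\pm|\le3\delta_1$ and $\pm\varpi\ge1/2$. So $L\psi\ge0$ by \eqref{drift} and \eqref{Lpsi}.
\end{itemize}
The claim follows with $C_0=\ell\sup U'+C_2$.
\end{proof}

\subsection*{Proof of Theorem \ref{T3}}
Take $\delta=\frac14\min\{\delta_1,\gamma/A(1)\}$.

\emph{Step 1: the solution is trapped between two translates.} By \eqref{finite}, $v\to u_-$ as $y\to-\infty$, uniformly for $0\le t\le t_0$. Also $v\le u_++\delta$. So for some large $\xi_0>0$ we have $v\le U(y+\xi_0)+2\delta$ on this time interval. Together with \eqref{decay}, \eqref{wt} and \eqref{finite}, this gives
\[
v-U(y+\xi_0)\le\min\{2\delta,\;C_*\omega_*(|y|)\}\qquad(0\le t\le t_0)
\]
for some $C_*$. Put
\[
R=1+\xi_0+2\gamma t_0,\qquad\omega=\mathcal S\min\{2\delta,\;C_*e^{\alpha R}\omega_*\},
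\]
and let $\xi(t)=\chi(t)=\xi_0+A(1)\int_0^t\omega(\gamma t')\,dt'$. Then $\omega\le4\delta\le\delta_1$ and $0\le\chi'\le\gamma$. For $0\le t\le t_0$ we have $\langle y+\chi\rangle+\gamma t\le|y|+R$, so the function $Z$ of Lemma \ref{L2} is nonnegative there. By that lemma it remains nonnegative. The function $\xi$ is bounded because $\omega$ is integrable.

The same argument gives a lower bound. Let $\omega_0$ be a large multiple of the sum of the two weights. By \eqref{wt} there is $X_0>0$ such that
\begin{equation}\label{trap}
U(y-X_0)-\omega_0(\langle y\rangle+\gamma t)\le v\le U(y+X_0)+\omega_0(\langle y\rangle+\gamma t)
\end{equation}
for all $t\ge0$.

From now on $X=X_0+2$, $A=A(X)$ and $\chi=0$. To each weight $\omega$ we attach $\Omega(t)=A\int_t^\infty\omega(\gamma t')\,dt'$, with the same indices as $\omega$. By \eqref{wt}, $\omega(\gamma t)\le\Omega(t)$. Two applications of \eqref{tail} give $C,\mu>0$ with
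\begin{equation}\label{Om}
\Omega_0(t)\le C\bigl(e^{-\mu t}+E(\mu t)\bigr).
\end{equation}

\emph{Step 2: the two translates are brought together.} Choose $T_0\ge t_0$ with $\Omega_0(T_0-\tau)\le\delta_1/2$, and put $T_j=T_0+j(\tau+2)$. We construct nested intervals $[y_j^-,y_j^+]$ of length $d_j$, and weights $\omega_j^\pm$ which exceed $\omega_0$ by nonnegative multiples of $e^{-\alpha\zeta}$, such that
\begin{gather}
Z_j^\pm:=\pm\bigl[U(y+y_j^\pm\mp\Omega_j^\pm(t))-v\bigr]+\omega_j^\pm(\langle y\rangle+\gamma t)\ge0\quad(t\ge T_j-\tau),\label{i1}\\
\mathcal E_j:=\Omega_j^+(T_j)+\Omega_j^-(T_j)-2\Omega_0(T_j)\le\vartheta d_j .\label{i2}
\end{gather}
We start with $y_0^\pm=\pm(X_0+1)$ and $\omega_0^\pm=\omega_0$, and we put $\vartheta=\delta_1/(2d_0)\le1/4$. Both conditions hold for $j=0$, by \eqref{trap}. Condition \eqref{i2} gives $\Omega_j^\pm(T_j)\le\delta_1\le1$. So the size conditions of Lemma \ref{L2} hold for $Z_j^\pm$ with $T=T_j$.

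Put $\kappa=e^{-\alpha\gamma(\tau+2)}$. If $d_j<8\Omega_0(T_j)$, we change nothing. Then $\mathcal E_{j+1}=\kappa\mathcal E_j$, and both conditions persist.

Suppose that $d_j\ge8\Omega_0(T_j)$. Then $\Omega_j^++\Omega_j^-\le d_j/2$ for $t\ge T_j$. On $R_1=[-1,1]\times[T_j+\frac12,T_j+1]$ it follows that
\[
Z_j^++Z_j^-\ge\tfrac12d_j\min_{|z|\le X+1}U'(z).
\]
One of the two functions is at least half of this bound on half of $R_1$. Say it is $Z_j^+$; the other case is symmetric. Let $I=[T_j+2,T_{j+1}]$, an interval of length $\tau$. By Lemma \ref{L2} and (H2), for every $N>0$ there is $c_N>0$, independent of $j$, such that
\begin{equation}\label{gain}
Z_j^+\ge c_Nd_j\quad\text{on }[-N,N]\times I .
\end{equation}
For $\varepsilon\in(0,\frac12]$ keep the lower barrier, and put
\[
y_{j+1}^+=y_j^+-\varepsilon d_j,\qquad
\omega_{j+1}^+(\zeta)=\omega_j^+(\zeta)+\varepsilon d_j\,\frac{\alpha\gamma}{A}\,e^{-\alpha(\zeta-\gamma(T_j+2))}.
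\]
Then $\Omega_{j+1}^+(t)=\Omega_j^+(t)+\varepsilon d_je^{-\alpha\gamma(t-T_j-2)}$. For $t\in I$ the argument of $U$ in \eqref{i1} therefore decreases by at most $2\varepsilon d_j$. By \eqref{decay},
\[
Z_{j+1}^+\ge Z_j^++\varepsilon d_j\bigl(c_3e^{-\alpha|y|}-C_3e^{-2\beta|y|}\bigr)\qquad(t\in I),
\]
where $c_3,C_3>0$ do not depend on $j$ or $\varepsilon$. Fix $N$ such that the last bracket is nonnegative for $|y|\ge N$. Then fix $\varepsilon$, independently of $j$, such that
\[
\varepsilon C_3\le c_N,\qquad\varepsilon(1+\vartheta)\le\vartheta(1-\kappa).
\]
The first inequality and \eqref{gain} give $Z_{j+1}^+\ge0$ on $\mathbb R\times I$. The second gives
\[
\mathcal E_{j+1}\le\kappa\vartheta d_j+\varepsilon d_j\le\vartheta(1-\varepsilon)d_j=\vartheta d_{j+1}.
\]
Lemma \ref{L2} with $T=T_{j+1}$ now gives \eqref{i1} for $j+1$.

\emph{Step 3: the rate.} In both cases $d_{j+1}\le\max\{(1-\varepsilon)d_j,\,8\Omega_0(T_j)\}$. Since $\Omega_0$ decreases,
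\[
d_{2j}\le\max\{(1-\varepsilon)^jd_0,\;8\Omega_0(T_j)\}.
\]
So the intervals shrink to a point $y_*$. By \eqref{i1} and \eqref{i2},
\[
|v-U(y+y_*)|\le C\,(d_j+\Omega_0(T_j))\qquad(t\ge T_j).
\]
With \eqref{Om} this proves \eqref{conv}, after $\mu$ is decreased.\qed

\subsection*{Proof of Theorem \ref{T4}}
We show that \eqref{range} holds at some later time. Theorem \ref{T3} can then be applied from that time, because \eqref{finite} and \eqref{tail} control the new tails.

By (MP), $\sup_su(s,t)$ decreases to a limit $S\ge u_+$. By reflection it suffices to prove that $S=u_+$. Suppose that $S>u_+$. We work in the original variables, with $L=m(u)\partial_t-\partial_s^2-H(u,w)\partial_s$. By \eqref{finite}, $u\to u_\pm$ as $s\to\pm\infty$, uniformly on bounded intervals of $t\ge0$.

\emph{A slow barrier on the left.} Put $\kappa=m(S)\Lambda'(S)/2>0$. For small $\eta\in(0,S-u_+)$ let $V$ increase from $S-\eta$ to $S+\eta/2$ according to
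\[
V'=\kappa\,(V-S+\eta)(S+\eta/2-V).
\]
Put $c_1=\Lambda(S)-\kappa\eta/(4m(S))$. Then $V''/V'=-2\kappa(V-S)-\kappa\eta/2$. Since $V'=O(\eta^2)$,
\[
H(V,V(\cdot-c_1\tau))-c_1m(V)=2\kappa(V-S)+\kappa\eta/4+O(\eta^2).
\]
For a fixed small $\eta$ it follows that
\[
V''+[H(V,V(\cdot-c_1\tau))-c_1m(V)]V'\le0 .
\]
Take $T\ge\tau$ such that $u\le S+\eta/4$ for $t\ge T-\tau$. After a translation of $V$, the function $Z=V(s+c_1t)-u$ is nonnegative for $T-\tau\le t\le T$. Wherever $Z(s,t-\tau)\ge0$, the last inequality and $H_w\ge0$ give
\[
LZ\ge V'\bigl[c_1(m(u)-m(V))+H(V,w)-H(u,w)\bigr]\ge-C|Z| .
\]
By (MP) on successive intervals, $u\le V(s+c_1t)$ for all $t\ge T$.

\emph{A faster barrier on the right.} Fix $c_2\in(c_1,\Lambda(S))$, and put $\alpha_1=\frac12m(S)(\Lambda(S)-c_2)$. Let $0<\varepsilon<S-u_+$. For large $t$ the function $S+\varepsilon-u$ is a nonnegative solution of $LZ=0$. By (H1) there is $T'$ such that, for $t\ge T'$, the inequality $u>S-\varepsilon$ implies $|u-S|+|w-S|\le C\varepsilon$. Here $C$ does not depend on $\varepsilon$. So for a fixed small $\varepsilon$ we have $H(u,w)-c_2m(u)\ge\alpha_1$ at all such points. Put
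\[
Y=S-\varepsilon+e^{-\alpha_1(s+c_2t-s_0)},
\]
with $s_0$ so large that $u\le Y$ at $t=T'$. Wherever $u>Y$ we have $u>S-\varepsilon$, and hence
\[
L(Y-u)=\alpha_1e^{-\alpha_1(s+c_2t-s_0)}\,[H(u,w)-c_2m(u)-\alpha_1]\ge0 .
\]
By (MP), $u\le Y$ for all $t\ge T'$.

Use the first barrier for $s\le-(c_1+c_2)t/2$ and the second elsewhere. Letting $t\to\infty$ gives $S\le S-\min\{\eta,\varepsilon\}$, a contradiction.\qed

\section{Some special cases and deductions}
\noindent\textbf{(I) Attracting exact solutions}

\begin{example}
The time-delayed Burgers equation
\[
u_t+u(x,t-\tau)\,u_x=\nu u_{xx},\qquad\nu>0,
\]
has the form \eqref{can} with $s=-x$, $m=1/\nu$, $P=0$ and $G=w/\nu$. Thus $\Lambda(u)=u$. Let $\tau>0$ and $u_L>u_R$ be arbitrary. By Theorem \ref{T2} there is exactly one traveling wave $U(\sigma t-x)$, up to translation, with limit $u_L$ at $x=-\infty$ and limit $u_R$ at $x=+\infty$. Its speed lies between $0$ and $(u_L+u_R)/2$. By Theorem \ref{T4}, every solution with these limits and integrable tails converges uniformly to a translate of it. This extends the Il'in--Oleinik theorem to arbitrary delay. For $\nu=1$ and $\sigma>0$ the profile is \eqref{series}, with $u_-=u_R$, $\theta=\sigma$ and $r=\sigma\tau$.
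\end{example}

\begin{example}
Consider
\[
(1+\coth^2x)\,u_t=u_{xx}+(\coth x)\,u(x,t-\tau)\,u_x,\qquad x>0 .
\]
Here $s=\ln\sinh x$, $m=1+\tanh^2x$ and $m-P=2$. So $\sigma=1$ and $F=w-2$. By Example \ref{Eser}, for every $\lambda>0$ the equation has the front
\[
u=2-\lambda+\sum_{j\ge1}A_j\,(e^t\sinh x)^{j\lambda},
\]
where $A_j$ is given by \eqref{series} with $\rho=e^{-\lambda\tau}$. Theorem \ref{T3} applies to each of these fronts.
\end{example}

\begin{example}
Let $q(x)$ be any smooth function between two positive constants. The equation
\[
q(x)u_t=u_{xx}+\Bigl[q(x)+\frac{2(w+\tanh\tau)}{1+w\tanh\tau}\Bigr]u_x
\]
is solved by $u=\tanh(x+t)$, by the addition formula for $\tanh$. The fraction is increasing in $w$ near $[-1,1]$, and we extend it smoothly elsewhere. Theorem \ref{T3} shows that this elementary solution is attracting for every $q$ and every $\tau$.
\end{example}

\noindent\textbf{(II) Sharpness of the hypotheses}

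\begin{example}
The condition $G_w\ge0$ cannot be weakened to $G_w\ge-\varepsilon$ for any $\varepsilon>0$ independent of the delay. Consider
\[
u_t=u_{ss}+[2u+\varepsilon(u-w)]u_s,\qquad u_\pm=\pm1 .
\]
It has the nondegenerate standing front $\tanh s$. For $\varepsilon\le0$, Theorem \ref{T4} applies for all $\tau$. Now let $0<\varepsilon<2$ and $\varepsilon\tau>3/2$. We repeat the shooting argument of Theorem \ref{T2} over $\sigma\in(0,\infty)$. Here
\[
\Pi(u)=(u+1)(\sigma+1-u)-\varepsilon\int_{-1}^u(v-W(v))\,dv,
\]
and $0\le v-W(v)\le v+1$. If the profile tends to $u_\infty\le1$, then $\Pi(u_\infty)=0$ gives
\[
\sigma\le u_\infty-1+\varepsilon(u_\infty+1)/2<2u_\infty .
\]
This is \eqref{lax}. So $\Theta_1$ and $\Theta_2$ are open, and $\Theta_1\supset[2,\infty)$.

Suppose that $\sigma\in\Theta_1$ is small. Then $\Pi\le1+2\sigma$ on $[-1,1]$, so $v-W=O(\sigma)$ and $\Pi=1-u^2+O(\sigma)$. As $U''$ is bounded, $v-W(v)=\sigma\tau(1-v^2)+O(\sigma^2)$. Hence
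\[
\Pi(1)=\sigma\bigl(2-\tfrac43\varepsilon\tau\bigr)+O(\sigma^2)<0,
\]
which is impossible. Therefore there is a nondegenerate front with some speed $\sigma_*\in(0,2)$. By reflection there is one with speed $-\sigma_*$. The three fronts have the same end states and exponential tails, but different speeds. So \eqref{conv} fails for each of them.
\end{example}

\begin{example}
For variable coefficients, \eqref{range} cannot be omitted, even when $G_w=0$. Let $q$ be smooth, with $1\le q\le14$, $q=14$ for $s\le0$ and $q=1$ for $s\ge1$. The equation
\[
\mathcal N[u]:=q(s)u_t-u_{ss}-[q(s)+2u]u_s=0
\]
has the front $\tanh(s+t)$, to which Theorem \ref{T3} applies. Put $\bar u=V(s-t-R)+\psi$, where
\[
V(z)=-\tfrac32+\tfrac72\tanh\tfrac{7z}2,\qquad
\psi=\varepsilon\bigl[e^{-s-t/14}+168(1-e^{-t/14})\bigr],\qquad\varepsilon=\tfrac1{338}.
\]
Since $V''=-(2V+3)V'$ and $\bar u>-5$,
\[
\mathcal N[\bar u]\ge(3-2q-2\psi)V'+\varepsilon e^{-t/14}\bigl[12q+(q-12)e^{-s}\bigr].
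\]
The last bracket is at least $1$. The first term is nonnegative for $s\ge1$, where $\psi\le\frac12$. For $s\le1$ it is $O(e^{-7(t+R)})$. So for large $R$ the function $\bar u$ is a supersolution, and $\bar u(0,t)\le-4$ for all $t\ge0$.

Since $\bar u(s,0)>1$ for large $|s|$, some smooth compactly supported perturbation of $\tanh s$ lies below $\bar u(\cdot,0)$. The equation has no delay, so the classical comparison principle applies. The corresponding solution satisfies $u(0,t)\le-4$ for all $t$, and \eqref{conv} fails.
\end{example}

\section{Conclusion}
Up to normalization, the relations of \cite{ATM} describe all equations \eqref{pde} with $G_w\not\equiv0$ which have a reducing phase. When $G_w\ge0$ and $\Lambda$ is strictly increasing, any two end states determine one front and one value of the free constant. For every delay, these fronts describe the large-time behavior of all solutions with integrable tails which satisfy \eqref{range}. For constant coefficients with $\Lambda'>0$ the last condition is not needed. The attraction of degenerate fronts, and problems in which $s$ ranges over a proper subinterval of $\mathbb R$, have not been treated.

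\medskip
\noindent\textbf{Abbreviations}\\
ODE: Ordinary Differential Equation\\
RDEs: equations of reaction-diffusion type

\end{document}
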